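\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{A short proof of uniqueness in the near isotropic $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\Ko}{\mathcal{K}^n_o}
\newcommand{\Cpq}{\widetilde{C}_{p,q,K}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}

\begin{document}

\maketitle

\begin{abstract}
For $n\geq 2$ and $-1<p<1$, B\"or\"oczky, Chen, Liu and Saroglou showed that the $L_p$ $q$th dual Minkowski problem on $S^{n-1}$ has exactly one solution when $q$ is near $n$ and the density is near $1$ in a H\"older norm. We give a simpler proof. The core of the theorem, the $C^0$ estimate, is obtained by testing the equation against a function and its mirror image, and then against a cap and a belt. This replaces the blow-up analysis and the non-existence theorem behind it, needs no regularity theory, and bounds the support function from below as well as from above. The even version of the theorem follows for $-1<p<q\leq n$ and $q>0$.
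\end{abstract}

\noindent {\bf MSC classes:} 52A20 (35J96)

\section{Introduction}
\label{secIntroduction}

Firey \cite{Fir74} asked whether a convex body whose cone volume measure has constant density must be a ball. His question is the case $p=0$ of the isotropic $L_p$ Minkowski problem of Lutwak \cite{Lut93}. It was answered by Andrews \cite{And99} in $\R^3$, and by Brendle, Choi, Daskalopoulos \cite{BCD17} in $\R^n$ for all $p\in(-n,1)$. For general data and $p<1$ there may be several solutions, see for example Jian, Lu, Wang \cite{JLW15}. This note is about data close to a constant, in the wider setting of the $L_p$ dual curvature measures of Huang, Lutwak, Yang, Zhang \cite{HLYZ16} and Lutwak, Yang, Zhang \cite{LYZ18}.

We first fix the notation used in the statements. For $n\geq 2$, let $\Ko$ consist of the compact convex sets $K\subset\R^n$ that have interior points and contain the origin $o$, possibly on the boundary. We write $|K|$ for the volume and $h_K(v)=\max_{x\in K}\langle x,v\rangle$ for the support function. The exterior unit normal $\nu_K(x)$ is unique on a set $\partial'K\subset\partial K$ of full Hausdorff measure $\HH$. For $q>0$ and $p<1$ (or any $p\in\R$ if $o\in{\rm int}\,K$), the $L_p$ $q$th dual curvature measure of a Borel set $\omega\subset S^{n-1}$ is
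\begin{equation}
\label{Cpq-def}
\Cpq(\omega)=\int_{\{x\in\partial'K:\,\nu_K(x)\in\omega\}}h_K(\nu_K(x))^{1-p}\,\|x\|^{q-n}\,d\HH(x).
\end{equation}
A body $K\in\Ko$ with
\begin{equation}
\label{Alexandrov}
d\Cpq=f\,d\HH
\end{equation}
is called a solution in Alexandrov's sense of the Monge-Amp\`ere equation
\begin{equation}
\label{Monge}
F_q(u):=\left(\|\nabla u\|^2+u^2\right)^{\frac{q-n}2}u^{1-p}\det\left(\nabla^2u+u\,I\right)=f
\end{equation}
for $u=h_K|_{S^{n-1}}$, where $\nabla$ denotes covariant differentiation on the sphere. Our aim is a short proof of the main result of B\"or\"oczky, Chen, Liu, Saroglou \cite[Theorem~1.3]{BCLS}.

\begin{theo}[B\"or\"oczky, Chen, Liu, Saroglou]
\label{main}
Let $n\geq 2$, $\alpha\in(0,1)$ and $p\in(-1,1)$. There is an $\varepsilon_0=\varepsilon_0(n,\alpha,p)\in(0,1)$ with the following property. Whenever $|q-n|<\varepsilon_0$ and $\|f-1\|_{C^\alpha(S^{n-1})}<\varepsilon_0$, exactly one $K\in\Ko$ satisfies \eqref{Alexandrov}. For this body, $h_K|_{S^{n-1}}$ is a positive $C^{2,\alpha}$ solution of \eqref{Monge}.
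\end{theo}

For $q=n$, the case $n=3$, $p=0$ is due to Chen, Feng, Liu \cite{CFL22}, and the case $p\in[0,1)$ to B\"or\"oczky, Saroglou \cite{BoS24}. Hu, Ivaki \cite{HuI25} found a short argument for $p=0$ and $q=n$, based on the local Brunn-Minkowski inequality. More recently, Chen, Tang, Wang \cite{CTW} treated smooth solutions for $p>0$ and $q\leq n$ by the maximum principle, with a gradient estimate that depends on $\|f\|_{C^1}$.

The same method covers the even problem, which is solved in \cite[Theorem~1.5]{BCLS} under the additional assumption $q<\min\{n,n+p\}$.

\begin{theo}
\label{even}
Let $n\geq 2$, $\alpha\in(0,1)$, $-1<p<q\leq n$ and $q>0$. There is an $\varepsilon_0=\varepsilon_0(n,\alpha,p,q)\in(0,1)$ such that for even $f$ with $\|f-1\|_{C^\alpha(S^{n-1})}<\varepsilon_0$, exactly one $o$-symmetric $K\in\Ko$ satisfies \eqref{Alexandrov}. For this body, $h_K|_{S^{n-1}}$ is a positive $C^{2,\alpha}$ solution of \eqref{Monge}.
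\end{theo}

Near the unit ball, uniqueness follows from the inverse function theorem. The difficulty in Theorem~\ref{main} is to rule out degenerating solutions, and this is done by the following $C^0$ estimate.

\begin{theo}
\label{C0}
Let $n\geq 2$ and $p\in(-1,1)$. There are $\varepsilon_1\in(0,1)$ and $C>1$, depending only on $n$ and $p$, such that if $|q-n|\leq\varepsilon_1$ and $K\in\Ko$ satisfies $(1-\varepsilon_1)\HH\leq\Cpq\leq(1+\varepsilon_1)\HH$, then
$$
C^{-1}\leq h_K\leq C\mbox{ \ on }S^{n-1}.
$$
\end{theo}
\noindent{\bf Remark.} This contains the bounds on the diameter and the volume in \cite[Theorem~1.6 (a)]{BCLS}. Part (b) of that theorem, on $n=3,4$ and densities far from a constant, plays no role in uniqueness and is not considered here.\\

In \cite{BCLS}, as in \cite{BoS24}, the $C^0$ estimate is proved by blow-up. A degenerating sequence of solutions is normalized by means of ellipsoids. Using the partial regularity of the solutions, the $L_p$ surface area measure of the limit is shown to be uniform on a great subsphere, which contradicts a non-existence theorem of Saroglou \cite{Sar}. Further limiting arguments give the volume bound and the weak continuity of $\Cpq$ when the origin may lie on the boundary.

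We replace all of this by two direct estimates. Let $r$ and $R$ be the minimum and the maximum of $h_K$ on $S^{n-1}$, and let $S(K)$ be the surface area.
\begin{itemize}
\item Comparing each normal with its mirror image in a suitable hyperplane shows that $|K|\leq Mr\,S(K)$ for a constant $M$ (Proposition~\ref{reflection}).
\item This forces half of the boundary to have its normals in a belt of width $O(r/R)$. Evaluating $\Cpq$ on the belt bounds $r/R$ from below (Proposition~\ref{belt}).
\end{itemize}
Both use only elementary convexity and integration.

The reflection and the choice of the hyperplane when $o\in\partial K$ are taken from Saroglou \cite[Lemma~3.1, Proposition~3.2 and Remark~3.5]{Sar}, who observed that they give $r>0$ if $q=n$ and $f\equiv 1$. What we add is a quantitative form of this observation, obtained by measuring the gain under reflection by the chords of $K$. It is uniform over all shapes and survives the perturbation of $f$ and $q$, so no limit body is needed. The second estimate is related to the use of belts for symmetric bodies in \cite[Section~6]{BCLS}, and to the volume estimate \cite[Lemma~4.1]{BCLSb}.

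The passage from the $C^0$ estimate to uniqueness follows the known scheme of \cite{CHLL20,CFL22,BoS24,BCLS}. As in those papers, it relies on Caffarelli's regularity theory and on the classification of smooth solutions for $f\equiv1$. It is shorter here because Theorem~\ref{C0} already keeps the origin away from $\partial K$.

Section~\ref{secBasics} contains the elementary facts that we need, and Section~\ref{secRegularity} the regularity statement. We prove Theorem~\ref{C0} in Section~\ref{secC0}, which is independent of Section~\ref{secRegularity}, and deduce Theorems~\ref{main} and \ref{even} in Section~\ref{secUniqueness}.

\section{Notation and some elementary estimates}
\label{secBasics}

Our reference for convexity is Schneider \cite{Sch14}. We write $B^d$ for the closed unit ball of $\R^d$, and $K|e^\bot$ for the orthogonal projection of $K$ to $e^\bot$. The surface area measure $S_K$ is the image of $\HH$ on $\partial'K$ under $\nu_K$, and its total mass is $S(K)$. For $K\in\Ko$, we always set
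$$
r=\min_{S^{n-1}}h_K\geq 0\mbox{ \ and \ }R=\max_{S^{n-1}}h_K=\max_{x\in K}\|x\|.
$$
Then $rB^n\subset K\subset RB^n$, and
\begin{equation}
\label{rR}
r\leq h_K(\nu_K(x))=\langle x,\nu_K(x)\rangle\leq\|x\|\leq R\mbox{ \ for }x\in\partial'K.
\end{equation}

The radial projection $x\mapsto x/\|x\|$ has Jacobian $\langle x,\nu_K(x)\rangle\|x\|^{-n}$ on $\partial K$. This is why \eqref{Cpq-def} agrees with the definition of $\Cpq$ through the radial function (see \cite{HLYZ16,LYZ18}, and B\"or\"oczky, Fodor \cite{BoF19} if $o\in\partial K$). Together with polar coordinates, it also gives
\begin{equation}
\label{polar}
\int_{\partial'K}h_K(\nu_K(x))\,\|x\|^{-a}\,d\HH(x)=(n-a)\int_K\|x\|^{-a}\,dx\mbox{ \ for }a<n.
\end{equation}
By \eqref{Cpq-def}, dilating $K$ by a factor $t>0$ multiplies $\Cpq$ by $t^{q-p}$.

If $\mu$ is a probability measure and $g\geq0$ satisfies $\mu(\{g<t\})\leq at$ for all $t>0$, then
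\begin{equation}
\label{layer}
\int g^{-1/2}\,d\mu=\int_0^\infty\mu(\{g<t^{-2}\})\,dt\leq 1+a.
\end{equation}

\begin{lemma}
\label{chords}
Let $K\in\Ko$.
\begin{description}
\item{(i)} For $e\in S^{n-1}$, let $\mu$ be the uniform probability measure on $P=K|e^\bot$, let $\ell(z)$ be the length of the chord $K\cap(z+\R e)$, and let $L=\max_P\ell$. Then
$$
\mu(\{\ell<tL\})\leq nt\mbox{ \ for }t\geq0,\qquad \int_P(L/\ell)^{1/2}\,d\mu\leq n+1.
$$
\item{(ii)} If $K$ contains a unit vector $w$, then
$$
\int_{S^{n-1}}|\langle v,w\rangle|\,dS_K(v)\leq 2n|K|,\qquad \int_K\|x\|^{-1/2}\,dx\leq(2n+1)|K|.
$$
\end{description}
\end{lemma}
\begin{proof}
Let $\ell(z_0)=L$ and $t\in[0,1]$. As $\ell$ is concave, $\ell\geq tL$ on $tz_0+(1-t)P$. Hence $\mu(\{\ell\geq tL\})\geq(1-t)^{n-1}\geq1-nt$, and (i) follows using \eqref{layer}. Integrating the lower bound $(1-t)^{n-1}$ over $t\in[0,1]$ also shows that $|K|\geq L\,\HH(P)/n$.

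In (ii), $K$ contains the segment $[o,w]$, so the last inequality for $e=w$ gives $\HH(K|w^\bot)\leq n|K|$. The first integral in (ii) equals $2\HH(K|w^\bot)$. For the second, apply \eqref{layer} to the bound $|K\cap tB^n|\leq 2t\,\HH(K|w^\bot)\leq2nt|K|$.
\end{proof}

The next lemma selects the direction of the reflection (compare \cite[Proposition~3.2]{Sar}).

\begin{lemma}
\label{direction}
For $K\in\Ko$, there is an $e\in S^{n-1}$ such that $h_K(-e)=r$, and $h_K(v)>0$ whenever $\langle v,e\rangle>0$.
\end{lemma}
\begin{proof}
Only the case $r=0$ needs an argument. Let $N=\{v\in S^{n-1}:h_K(v)=0\}$, and let $y$ be the point of ${\rm conv}\,N$ nearest to $o$. An interior point of $K$ has negative scalar product with every element of $N$, so $y\neq o$. We have $h_K(y)=0$ by convexity, and $\langle v,y\rangle\geq\|y\|^2>0$ for $v\in N$. Take $e=-y/\|y\|$.
\end{proof}

\section{Regularity under two-sided bounds on the support function}
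\label{secRegularity}

A convex function $\psi$ satisfies $\det D^2\psi=g$ in Alexandrov's sense if the image of each Borel set $\omega$ under the subdifferential of $\psi$ has Lebesgue measure $\int_\omega g$. We use the interior estimates of Caffarelli \cite{Caf90a,Caf90b,Caf91} in the following form (see also Figalli \cite[Chapter~4]{Fig17}; the case $d=1$ is trivial).

\begin{theo}[Caffarelli]
\label{Caffarelli}
Let $\Omega\subset\R^d$ be open and convex with $3B^d\subset\Omega\subset\Lambda B^d$. Let $\psi\in C(\overline{\Omega})$ be convex, vanish on $\partial\Omega$, and satisfy $\det D^2\psi=g$ in Alexandrov's sense, where $\Lambda^{-1}\leq g\leq\Lambda$.
\begin{description}
\item{(i)} $\|\psi\|_{C^{1,\beta}(2B^d)}\leq C$, where $\beta\in(0,1)$ and $C$ depend only on $d$ and $\Lambda$.
\item{(ii)} If $g\in C^\gamma(2B^d)$ for a $\gamma\in(0,1)$, then $\|\psi\|_{C^{2,\gamma}(B^d)}$ is bounded in terms of $d$, $\Lambda$, $\gamma$ and $\|g\|_{C^\gamma(2B^d)}$.
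\end{description}
\end{theo}

\begin{lemma}
\label{regularity}
Let $\alpha\in(0,1)$, $\lambda>1$, $|p|\leq\lambda$ and $0<q\leq\lambda$. Suppose that $K\in\Ko$ satisfies \eqref{Alexandrov}, that $u=h_K|_{S^{n-1}}$ and $f$ take values in $[\lambda^{-1},\lambda]$, and that $\|f\|_{C^\alpha}\leq\lambda$. Then $u$ is a classical solution of \eqref{Monge} with $\|u\|_{C^{2,\gamma}}\leq C$, where $\gamma\in(0,\alpha]$ and $C$ depend only on $n$, $\alpha$ and $\lambda$.
\end{lemma}
\begin{proof}
By \eqref{rR}, the integrand in \eqref{Cpq-def} lies between two positive constants. Hence $S_K$ has a density $G$ that also lies between two positive constants. Since $h_K$ is differentiable almost everywhere, and $x=Dh_K(\nu_K(x))$ whenever this derivative exists, we have
\begin{equation}
\label{density}
G=f\,h_K^{p-1}\|Dh_K\|^{n-q}.
\end{equation}
For $e\in S^{n-1}$, consider $\psi(y)=h_K(e+y)-4\lambda$ on $e^\bot$. The set $\Omega=\{\psi<0\}$ lies between $3B^{n-1}$ and $4\lambda^2B^{n-1}$. The subdifferential of $\psi$ at $y$ is the projection to $e^\bot$ of the face of $K$ with normal $e+y$. Therefore
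$$
\det D^2\psi(y)=\|e+y\|^{-n-1}\,G\left(\frac{e+y}{\|e+y\|}\right)
$$
in Alexandrov's sense. As $e$ is arbitrary, Theorem~\ref{Caffarelli} (i) bounds $u$ in $C^{1,\beta}(S^{n-1})$. Then \eqref{density} bounds $G$ in $C^\gamma(S^{n-1})$ for $\gamma=\min\{\alpha,\beta\}$, and Theorem~\ref{Caffarelli} (ii) bounds $u$ in $C^{2,\gamma}(S^{n-1})$. Now $G=\det(\nabla^2u+uI)$, so \eqref{density} is \eqref{Monge}.
\end{proof}

\section{Proof of Theorem~\ref{C0}}
\label{secC0}

We begin with the only step that needs the density to be nearly constant.

\begin{prop}
\label{reflection}
For $n\geq2$ and $p\in(-1,1)$, there are $\varepsilon\in(0,1)$ and $M>1$, depending only on $n$ and $p$, such that if $|q-n|\leq\varepsilon$ and $K\in\Ko$ satisfies $(1-\varepsilon)c\,\HH\leq\Cpq\leq c\,\HH$ for some $c>0$, then
$$
|K|\leq Mr\,S(K).
$$
\end{prop}
\begin{proof}
Put
$$
s=1-p\in(0,2),\qquad A=(3n+2)(2n+1),\qquad\varepsilon=\frac{s}{244A^4}.
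$$
After a dilation, we may assume that $R=1$. Take $e$ from Lemma~\ref{direction}, so that $\langle x,e\rangle\geq-r$ on $K$, and let $P$, $\mu$, $\ell$, $L$ be as in Lemma~\ref{chords} (i). Since $|K|\leq L\,\HH(P)\leq L\,S(K)$, it is enough to show that $L\leq Mr$.

For $z\in P$, let $x_-$ and $x_+=x_-+\ell e$ be the endpoints of the chord over $z$. Write $v^*=v-2\langle v,e\rangle e$ for the reflection in $e^\bot$. For almost every $z\in P$, we can define
$$
\nu=\nu_K(x_-),\qquad t=-\langle\nu,e\rangle\in(0,1],\qquad b=\frac{h_K(\nu)}{t},\qquad\theta=\frac{h_K(\nu)}{h_K(\nu^*)},
$$
where $h_K(\nu^*)>0$ by the choice of $e$. All of these are regarded as functions of $z$.

\medskip
\noindent{\it Step 1. The reflection.}
Let $\varphi(v)=\langle v,e\rangle h_K(v)^{-s}$ if $\langle v,e\rangle>0$, and $\varphi(v)=0$ otherwise. The projection of $\partial K$ to $e^\bot$ has Jacobian $|\langle\nu_K,e\rangle|$, so \eqref{Cpq-def} yields
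\begin{align*}
\int_{S^{n-1}}\varphi(v)\,d\Cpq(v)&=\int_P\|x_+\|^{q-n}\,d\HH,\\
\int_{S^{n-1}}\varphi(v^*)\,d\Cpq(v)&=\int_P\theta^s\|x_-\|^{q-n}\,d\HH.
\end{align*}
As $\varphi(v)$ and $\varphi(v^*)$ have the same integral with respect to $\HH$, the hypothesis implies that
\begin{equation}
\label{balance}
(1-\varepsilon)\int_P\|x_+\|^{q-n}\,d\mu\leq\int_P\theta^s\|x_-\|^{q-n}\,d\mu.
\end{equation}
On the other hand, $\nu^*=\nu+2te$ and $\langle e,\nu^*\rangle=t$, thus
\begin{equation}
\label{gain}
h_K(\nu^*)\geq\langle x_+,\nu^*\rangle=h_K(\nu)+2t\langle x_-,e\rangle+t\ell\geq t(b+\ell-2r).
\end{equation}
Since also $h_K(\nu^*)\geq r\geq tr$, we get $3h_K(\nu^*)\geq t(b+\ell)$. It follows that
\begin{equation}
\label{theta}
\theta\leq\frac{3b}{b+\ell}\mbox{ \ in all cases, \ and \ }\theta\leq\frac{3b}{3b+\ell}\mbox{ \ if }\ell\geq3r.
\end{equation}
If $q=n$, then \eqref{balance} says that the mean of $\theta^s$ is at least $1-\varepsilon$, while \eqref{theta} gives $\theta<1$ unless $\ell<3r$. We will deduce that a definite proportion of the chords are shorter than $3r$.

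\medskip
\noindent{\it Step 2. An integral bound.}
Both the gap $1-\theta$ and the weights in \eqref{balance} will be controlled by the function
$$
W=\|x_+\|^{-1/2}+\frac{3b}{\ell}\,\|x_-\|^{-1/2}\geq1+\frac{3b}{\ell}.
$$
We claim that
\begin{equation}
\label{moment}
\int_PW^{1/3}\,d\mu\leq A.
\end{equation}
Every point $x$ of the chord $[x_-,x_+]$ satisfies $-r\leq\langle x,e\rangle\leq\langle x_+,e\rangle$, and hence $\|x\|^2\leq\|x_+\|^2+r^2\leq2\|x_+\|^2$. Using Fubini's theorem for the first term of $W$, the Jacobian $t$ for the second, and then \eqref{polar} and Lemma~\ref{chords} (ii), we obtain
$$
\int_P\ell W\,d\HH\leq2\int_K\|x\|^{-1/2}\,dx+3\int_{\partial'K}h_K(\nu_K(x))\|x\|^{-1/2}\,d\HH(x)\leq A|K|.
$$
Thus $\int_P(\ell W/L)\,d\mu\leq A$. The AM-GM inequality gives $W^{1/3}\leq\frac13\,\ell W/L+\frac23(L/\ell)^{1/2}$, and \eqref{moment} follows from Lemma~\ref{chords} (i).

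\medskip
\noindent{\it Step 3. Many chords are short.}
By \eqref{theta}, we have $\theta\leq3$ and $\theta\|x_-\|^{-1/2}\leq W$, and also $\theta\leq1-1/W$ if $\ell\geq3r$. As $s/2\leq s-2\varepsilon\leq2$, Bernoulli's inequality with the exponents $s/2<1$ and $6\varepsilon<1$ shows that
$$
\theta^{s-2\varepsilon}\leq1-\frac{s}{2W}+9\cdot\mathbf{1}_{\{\ell<3r\}}\mbox{ \ and \ }W^{2\varepsilon}\leq1+6\varepsilon W^{1/3}.
$$
Using $\|x_\pm\|\leq1$, $|q-n|\leq\varepsilon$ and $\theta^{s-2\varepsilon}\leq9$, we can now bound the two integrands in \eqref{balance}:
\begin{align*}
(1-\varepsilon)\|x_+\|^{q-n}&\geq(1-\varepsilon)W^{-2\varepsilon}\geq1-7\varepsilon W^{1/3},\\
\theta^s\|x_-\|^{q-n}&\leq\theta^{s-2\varepsilon}W^{2\varepsilon}\leq1-\frac{s}{2W}+9\cdot\mathbf{1}_{\{\ell<3r\}}+54\varepsilon W^{1/3}.
\end{align*}
Jensen's inequality and \eqref{moment} give $\int_PW^{-1}\,d\mu\geq A^{-3}$. Therefore \eqref{balance} and \eqref{moment} imply that
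$$
9\,\mu(\{\ell<3r\})\geq\frac{s}{2A^3}-61\varepsilon A=\frac{s}{4A^3}.
$$
The left hand side is at most $27nr/L$ by Lemma~\ref{chords} (i). Hence $L\leq Mr$ for $M=108nA^3/s$.
\end{proof}

The second step needs only two-sided bounds on the density. We write $a_+=\max\{a,0\}$.

\begin{prop}
\label{belt}
Let $\lambda>1$ and $\delta\in(0,1]$, and let $p\in\R$ and $q>0$ satisfy
\begin{equation}
\label{range}
(1-p)_++(q-n)_+\leq2-\delta\mbox{ \ and \ }q-p\geq\delta.
\end{equation}
If $K\in\Ko$ satisfies $|K|\leq\lambda r\,S(K)$ and $\lambda^{-1}\HH\leq\Cpq\leq\lambda\HH$, then $C^{-1}\leq h_K\leq C$ on $S^{n-1}$, where $C$ depends only on $n$, $\lambda$ and $\delta$.
\end{prop}
\begin{proof}
Note that $r>0$ and $-1<p<q<n+2$. The symbols $\preceq$ and $\approx$ stand for inequality and equality up to positive factors bounded in terms of $n$, $\lambda$ and $\delta$. Put $c=R^{p-q}$, and replace $K$ by $K/R$. Now $K\subset B^n$ contains a unit vector $w$, the inequality $|K|\leq\lambda r\,S(K)$ still holds, and $\Cpq\approx c\,\HH$. As $q-p\geq\delta$, it suffices to prove that $r\approx1$ and $c\approx1$.

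First consider the cap $\omega=\{v\in S^{n-1}:\langle v,w\rangle\geq\frac12\}$. If $\nu_K(x)\in\omega$, then $\frac12\leq h_K(\nu_K(x))\leq\|x\|\leq1$. Hence \eqref{Cpq-def} and \eqref{polar} give
\begin{equation}
\label{cap}
c\approx\Cpq(\omega)\preceq\int_{\partial'K}h_K(\nu_K(x))\,d\HH(x)=n|K|\preceq r\,S(K).
\end{equation}

Next consider the belt $\Gamma=\{v\in S^{n-1}:|\langle v,w\rangle|\leq4n\lambda r\}$, for which $\HH(\Gamma)\preceq r$. By Lemma~\ref{chords} (ii) and Markov's inequality,
$$
S_K(S^{n-1}\backslash\Gamma)\leq\frac{2n|K|}{4n\lambda r}\leq\frac{S(K)}2.
$$
The integrand in \eqref{Cpq-def} is at least $r^{2-\delta}$ by \eqref{rR} and \eqref{range}. Together with \eqref{cap}, this yields
$$
\tfrac12\,r^{2-\delta}S(K)\leq\Cpq(\Gamma)\preceq c\,r\preceq r^2S(K).
$$
Thus $r\approx1$. As $rB^n\subset K\subset B^n$, both $S(K)$ and the integrand in \eqref{Cpq-def} are $\approx1$, and so $c\approx\Cpq(S^{n-1})\approx1$.
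\end{proof}

\begin{proof}[Proof of Theorem~\ref{C0}]
Take $\varepsilon$ and $M$ from Proposition~\ref{reflection}, and set $\delta=(1+p)/4\in(0,\frac12)$ and $\varepsilon_1=\min\{\varepsilon/2,\delta\}$. Proposition~\ref{reflection} applies with $c=1+\varepsilon_1$, and gives $|K|\leq Mr\,S(K)$. As $|q-n|\leq\delta$, condition \eqref{range} holds. Proposition~\ref{belt} with $\lambda=\max\{M,2\}$ completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{even}}
\label{secUniqueness}

We quote the classification of smooth isotropic solutions. Part (i) is due to Brendle, Choi, Daskalopoulos \cite{BCD17} (see Andrews \cite{And03} for $n=2$). Part (ii), needed only for Theorem~\ref{even}, is a case of Ivaki, Milman \cite[Theorem~1.3]{IvM23}.

\begin{theo}[\cite{And03}, \cite{BCD17}, \cite{IvM23}]
\label{isotropic}
Let $u\in C^\infty(S^{n-1})$ be positive, with $\nabla^2u+uI$ positive definite and $F_q(u)=1$. Then $u\equiv1$ in each of the following cases:
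\begin{description}
\item{(i)} $q=n$ and $-1<p<1$;
\item{(ii)} $u$ is even and $-1<p<q\leq n$.
\end{description}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{main}]
For any $\tau\in(0,1)$, the map $\Phi(q,u)=(q,F_q(u))$ is continuously differentiable from a neighborhood of $(n,1)$ in $\R\times C^{2,\tau}(S^{n-1})$ to $\R\times C^\tau(S^{n-1})$. Since $F_q(1)=1$ for all $q$, it fixes $(n,1)$, and its derivative there is
$$
(t,\phi)\mapsto\big(t,\,\Delta\phi+(n-p)\phi\big).
$$
The number $n-p$ lies strictly between the consecutive eigenvalues $n-1$ and $2n$ of $-\Delta$ on $S^{n-1}$, so the derivative is invertible. By the inverse function theorem, $\Phi$ is a local diffeomorphism at $(n,1)$.

Taking $\tau=\alpha$ and $\varepsilon_0$ small, we obtain a solution $u$ of \eqref{Monge} that is close to $1$ in $C^{2,\alpha}$. In particular, $u>0$ and $\nabla^2u+uI$ is positive definite. Thus $u$ is the support function of a body in $\Ko$ that satisfies \eqref{Alexandrov}.

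Suppose that uniqueness fails for every $\varepsilon_0$. Then there are $q_m\to n$, and $f_m\to1$ in $C^\alpha$, such that \eqref{Alexandrov} has two solutions, with support functions $u_m\neq\tilde u_m$ on $S^{n-1}$. By Theorem~\ref{C0} and Lemma~\ref{regularity}, for large $m$ these functions solve \eqref{Monge} classically, are at least $C^{-1}$, and are bounded in $C^{2,\gamma}$, with $C$ and $\gamma$ independent of $m$. So both sequences are precompact in $C^{2,\gamma/2}$.

Any limit point $u$ is a positive support function with $F_n(u)=1$. The matrix $\nabla^2u+uI$ is positive semidefinite with positive determinant, so the equation is elliptic at $u$, and $u$ is smooth by Schauder theory. Theorem~\ref{isotropic} (i) gives $u\equiv1$. Hence both $u_m$ and $\tilde u_m$ tend to $1$ in $C^{2,\gamma/2}$. Since $\Phi(q_m,u_m)=\Phi(q_m,\tilde u_m)$, this contradicts the local injectivity of $\Phi$ for $\tau=\gamma/2$.
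\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
An $o$-symmetric body lies in a slab of width $2r$, so $|K|\leq2r\,S(K)$. Hence Proposition~\ref{belt}, with $\delta=\min\{1,1+p,q-p\}$, gives the $C^0$ estimate directly. The derivative of $F_q$ at $1$ is $\Delta+(q-p)$. It is invertible on even functions, because $0<q-p<2n$ and the first two eigenvalues of $-\Delta$ on even functions are $0$ and $2n$. The previous proof now applies with $q$ fixed, with $F_q$ acting on even functions in place of $\Phi$, and with part (ii) of Theorem~\ref{isotropic} in place of part (i).
\end{proof}

\end{document}
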